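\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{question}{Question}
\newenvironment{claimproof}{\noindent\emph{Proof of Claim.} }{\hfill$\blacksquare$\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cov}{\operatorname{cov}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Min-max theorems for stable sets in claw-free graphs:\\
Tutte--Berge and Cunningham--Marsh beyond line graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
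A graph is \emph{claw-free} if no vertex has three pairwise non-adjacent neighbors, and \emph{quasi-line} if the neighborhood of every vertex is the union of two cliques. Both classes contain all line graphs, so their stable sets generalize matchings. We study the problem of extending the integral min-max theorems of matching theory to these classes.

Our main result is that in every quasi-line graph the clique family inequalities, together with non-negativity, form a totally dual integral system. This is an analog of the Cunningham--Marsh theorem. It strengthens the Ben Rebea theorem of Eisenbrand, Oriolo, Stauffer, and Ventura, which says that these inequalities describe the stable set polytope. The proof has two ingredients:
\begin{enumerate}
\item each building block of a quasi-line graph has two covers by intervals such that the relevant optimal stable sets are tight for one of them, and
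\item in a minimal counterexample these covers are so rigid that the dual solution can be read off from them.
\end{enumerate}

We also prove a Tutte--Berge formula for all claw-free graphs. The stability number is the minimum, over partitions of the vertex set, of the sum of rounded-down fractional covering numbers of the parts. For quasi-line graphs one covers by cliques. In general one covers by sets of stability number at most three, and three cannot be replaced by two.
\end{abstract}

\section{Introduction}
Matching theory rests on three kinds of results: efficient algorithms, a description of the matching polytope, and min-max theorems in which both sides are combinatorial objects. The matchings of a graph are the stable sets of its line graph, so it is natural to ask which of these results survive in larger classes.

Two such classes have received most of the attention. The \emph{claw} is the graph $K_{1,3}$, and a graph is \emph{claw-free} if it has no induced claw. A graph is \emph{quasi-line} if the neighborhood of each vertex is the union of two cliques. Line graphs are quasi-line, and quasi-line graphs are claw-free. We write $\alpha(G)$ for the largest size of a stable set of $G$, and $\alpha_w(G)$ for the largest weight of one under a weight function $w$.

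\paragraph{Min-max theorems for matchings.}
By the Tutte--Berge formula~\cite{Tutte,Berge}, the matching number of a graph is the least cost of covering its edges by stars, of cost $1$, and by odd vertex sets $U$, of cost $(|U|-1)/2$. Edmonds~\cite{Edmonds} proved that the corresponding inequalities describe the matching polytope. Cunningham and Marsh~\cite{CM} unified the two results by showing that these inequalities are \emph{totally dual integral}: for all integer weights the dual linear program has an integral optimal solution.

\paragraph{Stable sets in claw-free graphs.}
The algorithms do extend. A maximum weight stable set of a claw-free graph can be found in polynomial time~\cite{Minty,Sbihi,NT,FOS}. Extending the rest of the theory is a long-standing problem, see~\cite{GLS} and~\cite[Chapter 69]{SchrijverBook}. Giles and Trotter~\cite{GT} showed that the stable set polytope of a claw-free graph can have facets with large coefficients. The facets with 0/1 coefficients were characterized by Galluccio and Sassano~\cite{GS}. Galluccio, Gentile, and Ventura~\cite{GGV} described the polytope for a wide class of claw-free graphs with stability number at least four.

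\paragraph{Quasi-line graphs and the Ben Rebea theorem.}
Throughout the paper a \emph{family} is a multiset, and cliques need not be maximal or non-empty. Let $\cQ$ be a family of cliques and let $p\geq 1$ be an integer. Write $|\cQ|=ap+r$ with $0\leq r<p$. Let $V_{\geq p}$ and $V_{p-1}$ be the sets of vertices lying in at least $p$, respectively exactly $p-1$, members of $\cQ$. The \emph{clique family inequality} of $(\cQ,p)$ is
\[
(p-r)\,x(V_{\geq p})+(p-r-1)\,x(V_{p-1})\;\leq\;(p-r)\,a .
\]
Clique inequalities are obtained for $p=1$, and the odd set inequalities of Edmonds for $p=2$.

Following Ben Rebea, Oriolo~\cite{Oriolo} conjectured that these inequalities and non-negativity describe the stable set polytope of every quasi-line graph. Chudnovsky and Seymour~\cite{CS05} showed that a connected quasi-line graph is either a composition of strips or a fuzzy circular interval graph, and they confirmed the conjecture in the first case. The second case was settled by Eisenbrand, Oriolo, Stauffer, and Ventura~\cite{EOSV}. The result is known as the Ben Rebea theorem.

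\paragraph{Our motivation.}
The Ben Rebea theorem is the counterpart of the theorem of Edmonds, and it certifies the optimality of a stable set by a \emph{fractional} combination of inequalities. To the best of our knowledge, no counterpart of the Cunningham--Marsh theorem was known for quasi-line graphs, and no counterpart of the Tutte--Berge formula was known for either class. Integral dual solutions are not a formal consequence of a polyhedral description. For instance, it is open whether they always exist for $t$-perfect graphs, see~\cite[Chapter 68]{SchrijverBook}.

\paragraph{Our contribution.}
We supply both counterparts. Our main result is the following.

\begin{theorem}\label{thm:tdi}
Let $G$ be a quasi-line graph and let $w\colon V(G)\to\Z_{\geq 0}$. There are clique family inequalities $c_i^{\top}x\leq b_i$ of $G$, not necessarily distinct, such that $\sum_i c_i\geq w$ and $\sum_i b_i=\alpha_w(G)$.
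\end{theorem}

In other words, the clique family and non-negativity inequalities of a quasi-line graph are totally dual integral. We do not use the Ben Rebea theorem, so we also obtain a new proof of it.

Here is the plan of the proof. In a minimal counterexample every vertex lies in an optimal stable set, and every clique is missed by one. By the structure theorem of Chudnovsky and Seymour, the graph is a circular interval graph or a composition of linear interval strips. In both cases we find two covers of the weights by intervals. For a circular interval graph they correspond to two consecutive sizes of stable sets. For a strip they correspond to two ways of paying for its ends, prescribed by the dual solution of an auxiliary matching problem.

If the two covers had intervals starting at the same vertex, the longer one would meet all optimal sets. If both covered a vertex too many times, that vertex would lie in no optimal set. These two facts force a certain function to be constant along the order of the vertices, and this lets us split the covers into clique family inequalities.

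Next we turn to all claw-free graphs. For $k\geq 1$ let
\[
\alpha^*_k(G)=\max\bigl\{x(V(G)) : x\geq 0,\ \ x(X)\leq\alpha(G[X])\text{ whenever }\alpha(G[X])\leq k\bigr\}.
\]
By duality, this is the least cost of a fractional cover of $V(G)$ by sets $X$ with $\alpha(G[X])\leq k$, where $X$ costs $\alpha(G[X])$. In particular, $\alpha^*_1$ is the fractional clique cover number.

\begin{theorem}\label{thm:tb}
For every claw-free graph $G$,
\[
\alpha(G)=\min\ \sum_{i}\bigl\lfloor\alpha^*_3(G[V_i])\bigr\rfloor ,
\]
where the minimum is over all partitions $V_1,\dots,V_t$ of $V(G)$. If $G$ is quasi-line, then $\alpha^*_3$ can be replaced by $\alpha^*_1$.
\end{theorem}

For a line graph one can take the parts given by the Tutte--Berge formula: the edges inside an odd set $U$ are covered by $|U|$ stars, each taken with weight $\frac12$. We show in Proposition~\ref{prop:ico} that the formula fails for claw-free graphs if $\alpha^*_3$ is replaced by $\alpha^*_2$.

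We do not obtain a weighted theorem for claw-free graphs that are not quasi-line. We return to this in the last section.

\section{Preliminaries}\label{sec:prelim}
We write $\chi_X$ for the indicator vector of a set $X$, and $f(X)=\sum_{v\in X}f(v)$. For a family $\cQ$ of sets, $\cov_{\cQ}(v)$ is the number of its members containing $v$. We say that $\cQ$ \emph{covers} a function $f$ if $\cov_{\cQ}\geq f$. A stable set of weight $\alpha_w(G)$ is called \emph{optimal}.

Adding empty cliques to a family gives the following convenient form of our inequalities.

\begin{observation}\label{obs:cfi}
Let $1\leq j\leq p$ and $a\geq 0$ be integers, and let $\cQ$ be a family of at most $(a+1)p-j$ cliques. Then $j\,x(V_{\geq p})+(j-1)\,x(V_{p-1})\leq ja$ is a clique family inequality.
\end{observation}

Let us recall why such an inequality is valid. Suppose a stable set has $a+d$ vertices in $V_{\geq p}\cup V_{p-1}$, and $t$ of them are in $V_{p-1}$. The left-hand side is $j(a+d)-t$, so we may assume $d\geq 1$. As $p(a+d)-t\leq|\cQ|$, we get $t\geq p(d-1)+j\geq jd$, as required.

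A \emph{certificate} for $(G,w)$ is a family of clique family inequalities $c_i^{\top}x\leq b_i$ with $\sum_i c_i\geq w$ and $\sum_i b_i\leq\alpha_w(G)$. By validity, the last inequality is then an equality. Note that a clique family inequality of a subgraph of $G$ is also one of $G$.

\begin{theorem}[Cunningham, Marsh~\cite{CM}]\label{thm:cm}
Let $D$ be a loopless multigraph with non-negative integer edge weights. There are $y\colon V(D)\to\Z_{\geq0}$ and a family $\cU$ of odd subsets of $V(D)$ such that the weight of each edge $uu'$ is at most $y_u+y_{u'}+|\{U\in\cU: u,u'\in U\}|$, and the maximum weight of a matching equals $y(V(D))+\sum_{U\in\cU}(|U|-1)/2$.
\end{theorem}

A graph is a \emph{circular interval graph} if it has a cyclic order of the vertices and a set $\cI$ of intervals of this order, such that two vertices are adjacent exactly when some member of $\cI$ contains both. \emph{Linear interval graphs} are defined in the same way with a linear order. We always assume that $\cI$ contains all singletons and is closed under taking non-empty subintervals. From now on an \emph{interval} is a member of $\cI$.

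A \emph{strip} is a triple $(J,A,B)$, where $J$ is a non-empty graph and $A,B$ are cliques of $J$, called its \emph{ends}. We also write $J$ for $V(J)$. It is a \emph{linear interval strip} if $J$ is a linear interval graph, $A$ is an initial segment of its order, and $B$ is a final segment.

Let $H$ be a multigraph, possibly with loops. For each edge $e=uu'$ take a strip $(J_e,A_e,B_e)$, and place $A_e$ at $u$ and $B_e$ at $u'$. Let $K_u$ be the union of the ends placed at $u$. The \emph{composition} of these strips is obtained from the disjoint union of the graphs $J_e$ by making every $K_u$ a clique. If $e$ is a loop, replacing $B_e$ by $B_e\setminus A_e$ does not change the composition, and a linear interval strip remains one. So we assume that the ends placed at the same vertex of $H$ are disjoint.

Disjoint cliques $A,B$ form a \emph{homogeneous pair} if every vertex outside $A\cup B$ is adjacent to all or none of $A$, and to all or none of $B$. The pair is \emph{non-trivial} if $G[A\cup B]$ has an induced 4-cycle. We use the structure theorem for quasi-line graphs in the following form, see also~\cite{CO,CF}.

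\begin{theorem}[Chudnovsky, Seymour~\cite{CS05,CS12}]\label{thm:structure}
A connected quasi-line graph with no non-trivial homogeneous pair is a circular interval graph or a composition of linear interval strips.
\end{theorem}

\section{Finding certificates: basic tools}\label{sec:tools}
In this section we describe a minimal counterexample to Theorem~\ref{thm:tdi}. Then we prove one fact about covers by intervals and one about compositions.

\subsection{Minimal counterexamples}
Call a pair $(G,w)$ with $V(G)\neq\emptyset$ and $w$ integral \emph{reduced} if
\begin{enumerate}[(R1)]
\item $w(v)>0$ for every vertex $v$,
\item every vertex lies in some optimal set, and
\item every clique is disjoint from some optimal set.
\end{enumerate}
The reduction to (R3) is classical, compare~\cite{SchrijverShort}. Deleting edges inside a homogeneous pair was used in~\cite{EOSV,CO}.

\begin{lemma}\label{lem:minimal}
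If Theorem~\ref{thm:tdi} is false, then it fails for a reduced pair $(G,w)$ such that $G$ is connected and has no non-trivial homogeneous pair.
\end{lemma}
\begin{proof}
Choose a counterexample that minimizes $|V(G)|$, then $|E(G)|$, then $\alpha_w(G)$, and subject to this maximizes $w(V(G))$. This is possible because $w(v)\leq\alpha_w(G)$ for all $v$.

Certificates for the components can be united, and vertices of weight zero can be deleted. So $G$ is connected and (R1) holds. If $v$ lies in no optimal set, then increasing $w(v)$ by one does not change $\alpha_w(G)$, and a certificate for the new weights is a certificate for $w$. This proves (R2). If a clique $K$ meets every optimal set, then $\alpha_{w-\chi_K}(G)=\alpha_w(G)-1$, and we can add $x(K)\leq1$ to a certificate for $w-\chi_K$. This proves (R3).

Suppose that $(A,B)$ is a non-trivial homogeneous pair. Take $a_1,a_2\in A$ and $b_1,b_2\in B$ such that $a_1b_1,a_2b_2$ are edges and $a_1b_2,a_2b_1$ are not. We may assume that $\{a_1,b_1\}$ is not heavier than $\{a_2,b_2\}$. Then it is not heavier than one of $\{a_1,b_2\}$, $\{a_2,b_1\}$. Let $G'$ be obtained by deleting the edge $a_1b_1$. In a stable set of $G'$ containing $a_1,b_1$ we can replace them by either of these two pairs, so $\alpha_w(G')=\alpha_w(G)$.

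To contradict minimality, it remains to see that $G'$ is quasi-line. Let $v$ be a vertex such that $N_G(v)$ contains non-adjacent vertices $a\in A$ and $b\in B$. Write $N_G(v)$ as the union of cliques $K\ni a$ and $K'\ni b$. By homogeneity, $(K\setminus B)\cup A$ and $(K'\setminus A)\cup B$ are cliques of $G'$, and their union is $N_G(v)\cup A\cup B$. This applies to $v=a_1$, which takes care of all vertices of $A$, to $v=b_1$, which takes care of $B$, and to every other vertex adjacent to all of $A\cup B$. The neighborhoods of the remaining vertices are unaffected.
\end{proof}

\subsection{Pairs of covers by intervals}
Let $\cQ$ be a family of intervals covering an integral function $f$. Its \emph{surplus} is $s=\cov_{\cQ}-f$. The cover is \emph{trimmed} if $s$ vanishes at the first and at the last vertex of each member. Any cover can be trimmed by shortening or deleting its members.

We will repeatedly use complementary slackness: a stable set $S$ with $f(S)\geq|\cQ|$ meets every member of $\cQ$, and $s$ vanishes on $S$.

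\begin{lemma}\label{lem:step}
Let $\cQ_1,\cQ_2$ be trimmed covers of two functions, with surpluses $s_1,s_2$. Let $v$ be the successor of a vertex $v'$, and suppose that
\[
\cov_{\cQ_1}(v)+s_2(v)>\cov_{\cQ_1}(v')\qquad\text{and}\qquad\cov_{\cQ_2}(v)+s_1(v)>\cov_{\cQ_2}(v').
\]
Then either $s_1(v),s_2(v)>0$, or both $\cQ_1$ and $\cQ_2$ have a member starting at $v$.
\end{lemma}
\begin{proof}
By symmetry assume that $s_2(v)=0$. By the first inequality a member of $\cQ_1$ starts at $v$. Thus $s_1(v)=0$, and by the second inequality a member of $\cQ_2$ starts at $v$.
\end{proof}

\subsection{Compositions and matchings}
Let $G$ be a composition of arbitrary strips along $H$, and let $w\colon V(G)\to\Z_{\geq0}$. For $e\in E(H)$ and $\sigma,\tau\in\{0,1\}$, let $f^e_{\sigma\tau}$ be the largest weight of a stable set of $J_e$ that avoids $A_e$ if $\sigma=0$ and avoids $B_e$ if $\tau=0$. We drop the superscript when $e$ is clear.

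We call $e$ \emph{short}, \emph{neutral}, or \emph{long} if $f_{11}+f_{00}-f_{10}-f_{01}$ is positive, zero, or negative, respectively. Put
\[
g_e(\sigma,\tau)=\begin{cases}\min(1,\sigma+\tau)&\text{if $e$ is long,}\\ \min(\sigma,\tau)&\text{otherwise.}\end{cases}
\]
For a subgraph $U$ of $H$, let $\|U\|$ be the number of its vertices plus the number of its long edges. A \emph{blossom} is a subgraph $U$ with no neutral edges and with $\|U\|$ odd.

Replacing strips by weighted matching gadgets is an idea of Oriolo, Pietropaoli, and Stauffer~\cite{OPS}. We need gadgets that depend on the type of the edge, so that the dual solution can be transferred back.

\begin{lemma}\label{lem:dual}
There are $y\colon V(H)\to\Z_{\geq0}$, integers $c_e$ for $e\in E(H)$, and a family $\cU$ of blossoms with
\begin{equation}\label{eq:value}
\alpha_w(G)=\sum_{e}c_e+\sum_u y_u+\sum_{U\in\cU}\frac{\|U\|-1}{2},
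\end{equation}
such that the following hold for each edge $e=uu'$, where $z_e$ is the number of members of $\cU$ containing $e$:
\begin{enumerate}[(i)]
\item $f_{\sigma\tau}\leq c_e+\sigma y_u+\tau y_{u'}+z_e\,g_e(\sigma,\tau)$ for all $\sigma,\tau\in\{0,1\}$,
\item $c_e=f_{00}$ if $e$ is not long,
\item $y_u\geq\min(f_{10}-f_{00},\,f_{11}-f_{01})$ and $y_{u'}\geq\min(f_{01}-f_{00},\,f_{11}-f_{10})$.
\end{enumerate}
\end{lemma}
\begin{proof}
We build a weighted multigraph $D$ on $V(H)$ and some new vertices. For each edge $e=uu'$ we attach a pendant edge to $u$ and one to $u'$, whose weights are the two minima in (iii). If $e$ is short, we add an edge $uu'$ of weight $f_{11}-f_{00}$. If $e$ is long, we add a vertex $t_e$ and edges $ut_e$, $t_eu'$ of weights $f_{10}-f_{00}$, $f_{01}-f_{00}$.

Consider this gadget alone, with $u$ and $u'$ distinct. The best matching that avoids $u$ if $\sigma=0$ and avoids $u'$ if $\tau=0$ has weight $f_{\sigma\tau}-f_{00}$. For $\sigma=\tau=1$ it consists of $uu'$ if $e$ is short, of both pendant edges if $e$ is neutral, and of $ut_e$ and the pendant edge at $u'$ if $e$ is long. A union of stable sets of the strips is stable in $G$ if and only if it meets at most one end at each vertex of $H$. Hence the maximum weight of a matching of $D$ is $\alpha_w(G)-\sum_e f^e_{00}$.

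Apply Theorem~\ref{thm:cm} to $D$ without its loops, and discard odd sets of size one. Suppose an odd set $U$ contains a new vertex $t$ with at most one neighbor in $U$. Let $u$ be this neighbor, or any vertex of $U\setminus\{t\}$ if there is none. Replace $U$ by $U\setminus\{t,u\}$, discarding it if it has size one, and increase $y_u$ by one. This preserves feasibility and cost. Repeat it as long as possible. Then no odd set contains a pendant new vertex, and a set containing $t_e$ contains both endvertices of $e$. Next, move the value of $y$ from each pendant new vertex to its neighbor. Finally, cover the loops of $D$ by sufficiently many singletons, which cost nothing.

Each odd set $U'$ defines a blossom $U$ with $\|U\|=|U'|$. Its vertex set is $U'\cap V(H)$, and its edges are the short edges with both endvertices in $U'$ and the long edges $e$ with $t_e\in U'$. Put $c_e=f_{00}+y_{t_e}$ if $e$ is long and $c_e=f_{00}$ otherwise. Then \eqref{eq:value} and (ii) hold, and (iii) is the dual constraint of the pendant edges. Summing the dual constraints over the best matching in the gadget gives (i).
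\end{proof}

\section{Certificates in circular interval graphs}\label{sec:circular}
As in~\cite{EOSV}, we fix the size of the stable set. The next lemma is a standard consequence of total unimodularity, see~\cite{BOR,Gijswijt}. We include a proof in the appendix.

\begin{lemma}\label{lem:slice}
Let $G$ be a circular interval graph with integral weights $w$, and let $k\geq0$ and $M$ be integers. If every stable set of size $k$ has weight at most $M$, then for some $\lambda\in\Z$ there is a family of at most $M+\lambda k$ intervals covering $w+\lambda$.
\end{lemma}

\begin{proposition}\label{prop:circular}
If $(G,w)$ is reduced and $G$ is a circular interval graph, then $(G,w)$ has a certificate.
\end{proposition}
\begin{proof}
By (R3) the graph is not complete, so each interval has a well-defined first and last vertex. Let $S$ be an optimal set of minimum size, and let $a=|S|$.

\begin{claim}\label{cl:sizes}
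In (R2) and (R3) the optimal set can be chosen of size $a$ or $a+1$.
\end{claim}
\begin{claimproof}
Let $S'$ be an optimal set and let $C$ be the vertex set of a component of $G[S\triangle S']$. The sets $S\triangle C$ and $S'\triangle C$ are stable and have total weight $2\alpha_w(G)$, so both are optimal. As $G$ is claw-free, $C$ induces a path or an even cycle. Thus $|S\triangle C|\in\{a,a+1\}$.

If $v\in S'\setminus S$, choose $C$ containing $v$; then $v\in S\triangle C$. If a clique $K$ meets $S$ but not $S'$, choose $C$ containing the vertex of $K\cap S$; then $S\triangle C$ misses $K$.
\end{claimproof}

Apply Lemma~\ref{lem:slice} with $M=\alpha_w(G)$, for $k_1=a$ and for $k_2=a+1$. For $i=1,2$ we get a trimmed cover $\cQ_i$ of $w+\lambda_i$, with surplus $s_i$, such that $|\cQ_i|\leq\alpha_w(G)+\lambda_ik_i$. Every optimal set of size $k_i$ meets all members of $\cQ_i$, and $s_i$ vanishes on it.

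\begin{claim}\label{cl:empty}
The family $\cQ_1$ is empty.
\end{claim}
\begin{claimproof}
By Claim~\ref{cl:sizes}, no vertex $v$ has $s_1(v),s_2(v)>0$. Moreover, no member of $\cQ_1$ starts at the same vertex as a member of $\cQ_2$, since the longer of the two would meet all optimal sets of sizes $a$ and $a+1$.

Let $h=w+s_1+s_2$, so that $\cov_{\cQ_1}+s_2=h+\lambda_1$ and $\cov_{\cQ_2}+s_1=h+\lambda_2$. By Lemma~\ref{lem:step}, $h$ never increases along the cyclic order. So $h$ is constant, and $\cov_{\cQ_1}+s_2$ is a constant $q$.

Suppose that $\cQ_1$ has a member $Q$. Then $q\geq1$. Since $S$ meets all members of $\cQ_1$, we have $|\cQ_1|\leq qa$. By Claim~\ref{cl:sizes}, $Q$ is missed by an optimal set $S'$, necessarily of size $a+1$. As $s_2$ vanishes on $S'$, we get $|\cQ_1|\geq\cov_{\cQ_1}(S')=q(a+1)$, a contradiction.
\end{claimproof}

Put $\mu=-\lambda_1$. By Claim~\ref{cl:empty} we have $w\leq\mu$, with equality on $S$. Hence $\alpha_w(G)=\mu a$. For $p=\mu+\lambda_2$, the properties of $\cQ_2$ now read
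\begin{equation}\label{eq:q2}
|\cQ_2|\leq(a+1)p-\mu\qquad\text{and}\qquad p-\cov_{\cQ_2}\leq\mu-w .
\end{equation}

Define a digraph whose nodes are the gaps between consecutive vertices of $G$. For each $Q\in\cQ_2$ add an arc passing forward over $Q$, from the gap before it to the gap after it. For each vertex $v$ add $|p-\cov_{\cQ_2}(v)|$ \emph{unit} arcs over $v$. They point forward if $\cov_{\cQ_2}(v)<p$ and backward otherwise. Counted with signs, every vertex is passed $p$ times. So each node has equal in-degree and out-degree, and the arcs can be partitioned into directed cycles $C_1,\dots,C_t$.

Each $C_i$ passes all vertices the same signed number $p_i$ of times, and $\sum_ip_i=p$. Let $\cR_i$ be the family of members of $\cQ_2$ used by $C_i$, and let $Z_i$ be the set of vertices over which it uses a forward unit arc. A cycle uses at most one such arc for each vertex. Together with \eqref{eq:q2}, this gives
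\[
\cov_{\cR_i}\geq p_i-\chi_{Z_i}\qquad\text{and}\qquad\sum_i\chi_{Z_i}\leq\mu-w .
\]
In particular $S$ is disjoint from $Z_i$, and so $|\cR_i|\geq ap_i$. Thus the numbers $m_i=(a+1)p_i-|\cR_i|$ satisfy $m_i\leq p_i$. By \eqref{eq:q2}, their sum is at least $\mu$. Choose integers $0\leq j_i\leq\max(m_i,0)$ with $\sum_ij_i=\mu$.

For each $i$ with $j_i\geq1$, apply Observation~\ref{obs:cfi} to $\cR_i$, $p_i$, $j_i$, and $a$. We get a clique family inequality with right-hand side $j_ia$ and coefficients at least $j_i-\chi_{Z_i}$. The right-hand sides add up to $\mu a=\alpha_w(G)$, and the coefficients add up to at least $\mu-(\mu-w)=w$.
\end{proof}

\section{Certificates in compositions of linear interval strips}\label{sec:strips}
In the second outcome of Theorem~\ref{thm:structure} we only need inequalities with $p=2$, one for each blossom.

\begin{proposition}\label{prop:strips}
If $(G,w)$ is reduced and $G$ is a composition of linear interval strips, then $(G,w)$ has a certificate.
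\end{proposition}
\begin{proof}
Take $y$, $c_e$, $\cU$, and $z_e$ from Lemma~\ref{lem:dual}. Let $S$ be an optimal set, and let $\sigma_e=|S\cap A_e|$ and $\tau_e=|S\cap B_e|$. The number $2g_e(\sigma_e,\tau_e)$ is at most $\sigma_e+\tau_e+1$ if $e$ is long, and at most $\sigma_e+\tau_e$ otherwise. Since $|S\cap K_u|\leq1$ for all $u$, every blossom $U$ satisfies $\sum_{e\in E(U)}g_e(\sigma_e,\tau_e)\leq(\|U\|-1)/2$. By (i) and \eqref{eq:value},
\[
w(S)\leq\sum_ec_e+\sum_uy_u|S\cap K_u|+\sum_ez_eg_e(\sigma_e,\tau_e)\leq\alpha_w(G).
\]
So equality holds throughout. By (R3) we conclude that $y=0$, and that
\begin{equation}\label{eq:tight}
w(S\cap J_e)=c_e+z_e\,g_e(\sigma_e,\tau_e)\qquad\text{for every optimal $S$ and every $e$.}
\end{equation}

\paragraph{Two covers of a strip.}
Fix an edge $e$ and write $J,A,B,c,g$ for $J_e,A_e,B_e,c_e,g_e$. Let $z=f_{11}-c$. By \eqref{eq:tight} and (i) we have $0\leq z\leq z_e$. Since $y=0$, Lemma~\ref{lem:dual} gives
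\begin{equation}\label{eq:types}
\begin{aligned}
&f_{00}=f_{10}=f_{01}=c,\quad f_{11}=c+z &&\text{if $e$ is not long,}\\
&f_{00}\leq c,\quad f_{10}=f_{01}=f_{11}=c+z &&\text{if $e$ is long.}
\end{aligned}
\end{equation}

Let $v_1,\dots,v_m$ be the order of $J$. Extend $J$ to a linear interval graph $J^+$ by adding a first vertex $v_0$ with neighborhood $A$ and a last vertex $v_{m+1}$ with neighborhood $B$. For a stable set $T$ of $J$, put $\sigma=|T\cap A|$ and $\tau=|T\cap B|$. Let $T^+$ be obtained from $T$ by adding $v_0$ if $\sigma=0$ and adding $v_{m+1}$ if $\tau=0$.

The following table defines two extensions $w_1,w_2$ of $w$ to $J^+$ and two numbers $n_1,n_2$.
\[
\begin{array}{l|c|c|c|c|l}
 & i & w_i(v_0) & w_i(v_{m+1}) & n_i & \quad n_i-w_i(T^+)\\ \hline
e\text{ not long} & 1 & z & 0 & c+z & c+z\sigma-w(T)\\
 & 2 & 0 & z & c+z & c+z\tau-w(T)\\ \hline
e\text{ long} & 1 & z & z & c+2z & c+z(\sigma+\tau)-w(T)\\
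 & 2 & 0 & 0 & c+z & c+z-w(T)
\end{array}
\]
In both cases the smaller entry of the last column is $c+zg(\sigma,\tau)-w(T)$, which is non-negative by \eqref{eq:types}. Thus $\alpha_{w_i}(J^+)\leq n_i$. Interval matrices are totally unimodular, so $w_i$ has a trimmed cover $\cQ_i$ by at most $n_i$ intervals of $J^+$. Let $s_i$ be its surplus.

Call $T$ \emph{$i$-tight} if $w_i(T^+)=n_i$. In this case $T^+$ meets every member of $\cQ_i$, and $s_i$ vanishes on $T$. By \eqref{eq:tight} and $z\leq z_e$, for every optimal set $S$ the set $S\cap J$ is 1-tight or 2-tight.

An interval is \emph{left} if it contains $v_0$, \emph{right} if it contains $v_{m+1}$, and \emph{inner} otherwise. The covers are trimmed, so together they have exactly $z$ left members, all in $\cQ_1$. They also have exactly $z$ right members, all in $\cQ_1$ if $e$ is long and all in $\cQ_2$ otherwise.

\begin{claim}\label{cl:constant}
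The function $h=w+s_1+s_2$ is constant on $J$, and $1\leq h\leq z$.
\end{claim}
\begin{claimproof}
By (R2), no vertex $v\in J$ has $s_1(v),s_2(v)>0$.

Suppose that a member of $\cQ_1$ and a member of $\cQ_2$ start at the same vertex $v\in J$. If both are inner, the longer one meets all optimal sets, contrary to (R3). So one of them is right. Then $v\in B$, and the other one, say $Q$, is inner and contained in $B$. If $e$ is not long, a set attaining $f_{00}$ is both 1-tight and 2-tight, and it misses $Q$. If $e$ is long, then $Q\in\cQ_2$, and a set attaining $f_{10}$ is 2-tight and misses $Q$. Both are impossible. In the same way, using $A$ and $f_{01}$, no member of $\cQ_1$ ends at the same vertex of $J$ as a member of $\cQ_2$.

On $J$ we have $\cov_{\cQ_1}+s_2=\cov_{\cQ_2}+s_1=h$. Lemma~\ref{lem:step}, applied to the order and to its reverse, shows that $h$ is constant. As $\cov_{\cQ_i}(v_0)\leq z$ for $i=1,2$, the same lemma for $v'=v_0$ and $v=v_1$ gives $h\leq z$. Finally, $h\geq1$ by (R1).
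\end{claimproof}

\begin{claim}\label{cl:pieces}
The number $k=c/z$ is an integer, and there are families $\cR^1,\dots,\cR^z$ of cliques of $J$ and sets $W^1,\dots,W^z\subseteq J$ such that:
\begin{enumerate}[(a)]
\item $|\cR^\ell|\leq2k+1$ if $e$ is long, and $|\cR^\ell|\leq2k$ otherwise,
\item $\cov_{\cR^\ell}+\chi_A+\chi_B\geq2$ on $W^\ell$,
\item $\sum_\ell\chi_{W^\ell}\geq w$ on $J$.
\end{enumerate}
\end{claim}
\begin{claimproof}
Let $T$ attain $f_{10}$ if $e$ is long, and $f_{11}$ otherwise. Then $w(T)=c+z>c$. By \eqref{eq:types}, $T$ meets $A$, and if $e$ is not long it also meets $B$. In either case $T$ is 1-tight and 2-tight. Since $v_0\notin T^+$, all $z$ left members contain the vertex of $T\cap A$. So $h\geq z$, and $h=z$ by Claim~\ref{cl:constant}. Both surpluses vanish on $T$, so $c+z=z|T|$ and $k=|T|-1$.

Every vertex of $J^+$ lies in at most $z$ members of $\cQ_i$. As these are intervals of a linear order, $\cQ_i$ can be partitioned into classes $\cQ_i^1,\dots,\cQ_i^z$ of pairwise disjoint intervals. Let $\cR^\ell$ consist of the inner members of $\cQ_1^\ell$ and of $\cQ_2^\ell$. Let $W^\ell$ be the set of vertices of $J$ covered by both of these classes.

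The two classes contain at most one left and at most one right member in total, which gives (b). Each inner member contains one of the $k+1$ vertices of $T$. The class $\cQ_1^\ell$ has a left member, which also contains a vertex of $T$, so it has at most $k$ inner members. The class $\cQ_2^\ell$ has at most $k+1$ inner members. If $e$ is not long it has at most $k$, because its right member contains the vertex of $T\cap B$. This proves (a). Finally, the number of sets $W^\ell$ containing $v\in J$ is at least
\[
\cov_{\cQ_1}(v)+\cov_{\cQ_2}(v)-z=z-s_1(v)-s_2(v)=w(v),
\]
which is (c).
\end{claimproof}

\paragraph{Construction of the certificate.}
We apply Claim~\ref{cl:pieces} to every edge $e$, and write $k_e$ for $k$. Since $z\leq z_e$, we can assign the $z$ pairs $(\cR^\ell,W^\ell)$ of $e$ to distinct members of $\cU$ containing $e$. For $U\in\cU$, let $E_U$ be the set of edges that assigned a pair to $U$, and let
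\[
a_U=\frac{\|U\|-1}{2}+\sum_{e\in E_U}k_e .
\]
Consider the family consisting of the cliques $K_u$ for $u\in V(U)$ and of the families $\cR^\ell$ assigned to $U$. By (a) it has at most $2a_U+1$ members. By (b) it covers each set $W^\ell$ assigned to $U$ twice. Observation~\ref{obs:cfi} with $p=2$ and $j=1$ gives a clique family inequality with right-hand side $a_U$ and coefficient $1$ on these sets, which lie in distinct strips.

By (c), the coefficients of these inequalities add up to at least $w$. An edge $e$ contributes $zk_e=c_e$ to $\sum_Ua_U$. As $y=0$, this sum equals $\alpha_w(G)$ by \eqref{eq:value}.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:tdi}]
Suppose the theorem is false, and take the counterexample $(G,w)$ from Lemma~\ref{lem:minimal}. By Theorem~\ref{thm:structure}, one of Propositions~\ref{prop:circular} and~\ref{prop:strips} applies. So $(G,w)$ has a certificate, a contradiction.
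\end{proof}

\section{The Tutte--Berge formula in claw-free graphs}\label{sec:clawfree}
In this section we prove Theorem~\ref{thm:tb}. The \emph{net} is a triangle with a pendant vertex attached to each of its vertices. A strip $(J,A,B)$ is \emph{distance simplicial} if $J$ is connected, it has a non-empty end, and for each non-empty end and each $d$ the vertices at distance $d$ from that end form a clique. In that case $J$ is perfect, since orienting the non-edges away from an end gives a transitive orientation of the complement.

\begin{theorem}[Faenza, Oriolo, Stauffer~\cite{FOS}]\label{thm:fos}
A connected claw-free graph $G$ with $\alpha(G)\geq4$ has no induced net, or is a composition of strips each of which is distance simplicial or has stability number at most $3$.
\end{theorem}

The first outcome is covered by Theorem~\ref{thm:tdi}, because of the following fact. We derive it in the appendix from a theorem of Fouquet~\cite{Fouquet}.

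\begin{lemma}\label{lem:net}
A connected claw-free graph $G$ with $\alpha(G)\geq4$ and no induced net is quasi-line.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:tb}]
Every partition gives an upper bound on $\alpha(G)$, as $\alpha(G[V_i])\leq\lfloor\alpha^*_k(G[V_i])\rfloor$. The parameter $\alpha^*_k$ does not increase when vertices are deleted. So for the converse it is enough to \emph{cover} $V(G)$ by sets $Z$ whose values $\lfloor\alpha^*_k(G[Z])\rfloor$ add up to at most $\alpha(G)$.

\paragraph{Case 1: $G$ is quasi-line.}
Apply Theorem~\ref{thm:tdi} with $w=1$. The supports of the inequalities cover $V(G)$. Consider one of them, with parameters $\cQ,p,a,r$ and support $Z$. If $p-r=1$, then $Z=V_{\geq p}$ and $\alpha^*_1(G[Z])\leq|\cQ|/p<a+1$. If $p-r\geq2$, then $\alpha^*_1(G[Z])\leq(ap+r)/(p-1)<2a+1$. In both cases $\lfloor\alpha^*_1(G[Z])\rfloor$ is at most the right-hand side $(p-r)a$. This proves the formula for $\alpha^*_1$, and hence for $\alpha^*_3\leq\alpha^*_1$.

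\paragraph{Case 2: $G$ is not quasi-line.}
We may assume that $G$ is connected. If $\alpha(G)\leq3$, the partition with one part works. Otherwise, by Theorem~\ref{thm:fos} and Lemma~\ref{lem:net}, $G$ is a composition of strips that are perfect or have stability number at most $3$. For both kinds of strips,
\begin{equation}\label{eq:local}
\alpha^*_3(G[X])\leq\alpha(J_e[X])\qquad\text{for all }X\subseteq J_e .
\end{equation}
Apply Lemma~\ref{lem:dual} with $w=1$. Assign each edge $e$ with $z_e>0$ to one member of $\cU$ containing it, and let $E_U$ be the set of edges assigned to $U$. We cover $V(G)$ by three kinds of sets.

First, we take the cliques $K_u$ with $y_u>0$. Each has value at most $y_u$.

Second, for each $e$ with $z_e=0$ we take the part of $J_e$ outside these cliques. By (i) and \eqref{eq:local}, its value is at most $c_e$.

Third, for each $U\in\cU$ we take $Z_U=\bigcup_{e\in E_U}J_e$. To bound its value, note that forbidding one end decreases $f_{\sigma\tau}$ by $0$ or $1$. So a short edge has $f_{10}=f_{01}=f_{00}$, and a long edge has $f_{11}=f_{00}+1$. Also $f_{00}\leq c_e$ by (i). Let $x$ be feasible for $\alpha^*_3(G[Z_U])$. For $e\in E_U$, inequality \eqref{eq:local} gives
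\[
2x(J_e)-x(A_e)-x(B_e)\leq
\begin{cases}
x(J_e\setminus A_e)+x(J_e\setminus B_e)\leq2c_e&\text{if $e$ is short,}\\
x(J_e)+x(J_e\setminus(A_e\cup B_e))\leq2c_e+1&\text{if $e$ is long.}
\end{cases}
\]
Adding $x(K_u\cap Z_U)\leq1$ for $u\in V(U)$, we get $2x(Z_U)\leq\|U\|+2\sum_{e\in E_U}c_e$. As $\|U\|$ is odd, the value of $Z_U$ is at most $(\|U\|-1)/2+\sum_{e\in E_U}c_e$.

By \eqref{eq:value}, the values of all these sets add up to at most $\alpha(G)$.
\end{proof}

The constant $3$ is best possible.

\begin{proposition}\label{prop:ico}
Let $G$ be the icosahedron, which is claw-free and has $\alpha(G)=3$. Every partition $V_1,\dots,V_t$ of $V(G)$ satisfies $\sum_i\lfloor\alpha^*_2(G[V_i])\rfloor\geq4$.
\end{proposition}
\begin{proof}
Cliques of $G$ have at most three vertices. We claim that a set $X$ with $\alpha(G[X])\leq2$ has at most six. Otherwise it contains antipodal vertices $v,v'$. Every vertex of $G$ lies outside $N[v]$ or outside $N[v']$, and both $X\setminus N[v]$ and $X\setminus N[v']$ are cliques, a contradiction.

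So the constant vector $\frac13$ is feasible, and $\alpha^*_2(G[V_i])\geq|V_i|/3$. A part of value $3$ thus has at most $11$ vertices, and a part of value $2$ at most $8$. A part of value $1$ is a clique, so it has at most $3$. Hence parts of total value at most $3$ cannot cover all $12$ vertices.
\end{proof}

\section{Conclusion}
We close with two questions.

\paragraph{Weights in claw-free graphs.}
Lemma~\ref{lem:dual} holds for arbitrary strips and weights. However, we can split the weight of a strip among several blossoms only for linear interval strips. In Theorem~\ref{thm:tb} the issue does not arise, as each strip needs only one blossom. Call an integral inequality \emph{local} if it is valid for all stable sets and its support has stability number at most $3$.

\begin{question}
Do the local inequalities, the $\{0,\frac12\}$-cuts derived from them, and the clique family inequalities form a totally dual integral system for every claw-free graph?
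\end{question}

\paragraph{Finding the certificate.}
The reductions in Lemma~\ref{lem:minimal} change the weights one unit at a time, so they do not give an efficient algorithm for weights written in binary.

\begin{question}
Can the dual solution of Theorem~\ref{thm:tdi}, given as a list of inequalities with multiplicities, be found by a combinatorial algorithm in strongly polynomial time?
\end{question}

\section*{Appendix. Stable sets of fixed size in circular interval graphs}
\begin{proof}[Proof of Lemma~\ref{lem:slice}]
Let $v_1,\dots,v_n$ be the cyclic order, and let $P=\{x\geq0: x(Q)\leq1\text{ for all }Q\in\cI\}$.

Suppose first that no $x\in P$ has $x(V(G))=k$. Then $\max_{x\in P}x(V(G))<k$. By duality, for some $p\geq1$ there is a family $\cR$ of at most $pk-1$ intervals covering every vertex at least $p$ times. Take any cover of $w$ by intervals and add $t$ copies of $\cR$. For large $t$ this is the required family, with $\lambda=tp$.

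Otherwise, maximize $w^{\top}x$ over $x\in P$ with $x(V(G))=k$. Substitute $x_{v_i}=\pi_i-\pi_{i-1}$, where $\pi_0=0$ and $\pi_n=k$. In the variables $\pi_1,\dots,\pi_{n-1}$, each constraint has an integral right-hand side, at most one coefficient $1$, at most one coefficient $-1$, and no other non-zero coefficients. The matrix is therefore totally unimodular, and both the program and its dual have integral optimal solutions. The primal one is a stable set of size $k$, so the optimum is at most $M$.

Let $\cQ$ be the family of intervals given by the dual multipliers, and let $s\geq0$ be the multipliers of the constraints $x\geq0$. The linear function with coefficients $\cov_{\cQ}-s-w$ is constant on the hyperplane $x(V(G))=k$. So all these coefficients are equal to the same integer $\lambda$. Thus $\cQ$ covers $w+\lambda$, and the optimum equals $|\cQ|-\lambda k$.
\end{proof}

\section*{Appendix. Claw-free graphs with no induced net}
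\begin{proof}[Proof of Lemma~\ref{lem:net}]
Fouquet~\cite{Fouquet} proved that in a connected claw-free graph with stability number at least $3$, every neighborhood is the union of two cliques or contains an induced 5-cycle. So suppose that the neighborhood of a vertex $h$ contains an induced cycle $C=c_1c_2c_3c_4c_5$.

As $G$ is claw-free, a vertex outside $C$ with a neighbor in $C$ has two consecutive neighbors in $C$. Call it a \emph{hat} if it has no further neighbors in $C$. A hat is not adjacent to $h$: if it is adjacent to $c_1,c_2$, then together with $c_3,c_5$ it would form a claw centered at $h$.

Suppose some vertex has no neighbor in $C$. By connectivity, such a vertex $y$ is adjacent to a vertex $z$ with a neighbor in $C$. There is no claw at $z$, so $z$ is a hat, say on $c_1c_2$. Then $\{z,c_1,c_2,y,c_5,c_3\}$ induces a net, which is impossible. Hence the closed neighborhood of every vertex contains at least two vertices of $C$, and at least three unless the vertex is a hat.

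Let $T$ be a stable set of size $4$. Each vertex of $C$ lies in the closed neighborhoods of at most two vertices of $T$. As $3\cdot3+2>10$, the set $T$ contains two hats $z,z'$. They have no common neighbor in $C$, since it would be the center of a claw with leaves $z,z',h$. So we may assume that $z$ is a hat on $c_1c_2$ and $z'$ is a hat on $c_3c_4$. Now $\{h,c_2,c_3,c_5,z,z'\}$ induces a net, a contradiction.
\end{proof}

\end{document}
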